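\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem*{theoremone}{Theorem 1}
\newtheorem*{theoremtwo}{Theorem 2}
\newtheorem*{theoremthree}{Theorem 3}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Dil}{Dil}

\title{Sweepouts of ellipses and second-order linking invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Guth's sharp bound for the second-order linking invariant of a map from an $n$-dimensional ellipse. No isoperimetric inequality is used. We compute the invariant from one explicit family of paths, and the dependence on the axes of the ellipse comes from a dimension count.
\end{abstract}

\maketitle

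This paper gives a short proof of a theorem of Guth \cite{G2}, which bounds a second-order linking invariant of a map from an ellipse in terms of the dilation of the map.

Throughout, $E \subset \mathbb{R}^{n+1}$ is the ellipse $\sum_{i=0}^n (x_i/E_i)^2 = 1$, with $0 < E_0 \le \dots \le E_n$. The target is a wedge of unit spheres
$$X = S^{k_1} \vee S^{k_2} \vee S^{k_3}, \qquad 2 \le k_1 \le k_2 \le k_3, \qquad k_1+k_2+k_3 = n+2.$$
To find the second-order linking invariant $L_2(F)$ of a map $F: E \to X$, one takes a fiber of $F$ over each sphere. One fills the first fiber, intersects the filling with the second fiber, fills this intersection, and counts the points where the new filling meets the third fiber.

Gromov's way of estimating such invariants (see Chapter 7 of \cite{Gr}) is to control each filling by an isoperimetric inequality. Guth found the isoperimetric constants of ellipses in \cite{G1}, and he showed in \cite{G2} that the resulting bound for $L_2$ can be far too large. To get the sharp bound, he followed the volume of each chain in every coordinate direction. This takes directional isoperimetric inequalities for absolute cycles in a rectangle, for relative cycles in a rectangle, and for cycles in an ellipse, as well as a directional coarea inequality.

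Here is the idea which replaces these tools. Sweep out $E$ by paths from pole to pole, one through each point of the equator $M = E \cap \{x_0 = 0\}$. Then $L_2(F)$ is the signed number of ways for a path to visit the three fibers in order. So it is the degree of a map defined on triples of points lying on a common path, and we only have to bound one Jacobian. We use paths which move one coordinate at a time. Starting from the equator, they take $x_0$ out to $\pm E_0$, and then they shrink $x_1, x_2, \dots, x_n$ to zero in turn. A point at stage $j$ of this process contributes a factor $E_j$ to the Jacobian. Late stages are expensive, but by then most coordinates have been erased, and if too many points are at late stages the Jacobian vanishes.

For instance, let $n=4$ and $k_1=k_2=k_3=2$. Each of the three points needs two degrees of freedom. A point at stage 4 has only one. Two points at stages $\ge 3$ share the coordinate $x_4$ of their starting point, and have only three between them. Three points at stages $\ge 2$ have only five. So the worst possible stages are $3, 2, 1$, and an $L$-Lipschitz map has $|L_2(F)| \le C E_3 E_2 E_1 \Vol(M) L^6$. This is the sharp bound.

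We now state the general result. The $k$-dilation $\Dil_k(F)$ of a Lipschitz map is the essential supremum of $|\Lambda^k dF|$. An $L$-Lipschitz map has $\Dil_k(F) \le L^k$ for every $k$.

\begin{introtheorem} (Guth, \cite{G2}) Every map $F: E \to X$ with $\Dil_{k_1}(F) \le L^{k_1}$ satisfies
$$|L_2(F)| \le C(n) E_{n-k_1+1} E_{k_3} \Vol(E) L^{n+2}.$$
\end{introtheorem}

The proof occupies Sections 1--3, and it applies equally to linking invariants of every order. For completeness, Sections 4 and 5 prove the other two theorems of \cite{G2}: the bound is sharp, and it restricts the $k$-dilation of maps between ellipses. The arguments in those two sections are Guth's, with his example rewritten in explicit coordinates.

Some comments on sources are in order. The degree formula for $L_2$ is known. It is a case of the description of homotopy periods by iterated integrals, due to Chen \cite{C} and Hain \cite{H}. As a count of ordered points on a line, it appears in work of Koschorke \cite[\S 3]{K} and of Sinha and Walter \cite[\S 1.2]{SW}, in connection with the Hopf invariants of Boardman and Steer \cite{BS}. Elliott \cite{El} used iterated integrals over sweepouts to bound homotopy invariants of Lipschitz maps from round spheres. His estimate charges each point the length of a whole path, which here can be as large as $E_n$. The device of contracting the coordinates from shortest to longest comes from Guth's filling of absolute cycles in a rectangle \cite{G1, G2}. Our contribution is to build a sweepout from this contraction and to observe that a rank count then gives the sharp bound.

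\section{Background}

In this section we define $L_2$ and express it as a degree. No metric on the domain is involved.

A map $F$ to $X$ amounts to three maps $F_a$ to the spheres $S^{k_a}$ such that, at each point, at most one of them differs from the basepoint $*$. We call $F$ smooth if each $F_a$ is smooth. Maps and homotopies can be smoothed in two steps. First collapse a cap around $*$ in each sphere, so that the sets $\{F_a \ne *\}$ have disjoint closures. Then mollify each $F_a$ at a small scale and project back to the sphere.

Let $f: S^n \to X$ be smooth, and let $q_a \in S^{k_a}$ be generic points. Choose integral chains $y_1, y_2$ in general position with
$$\partial y_1 = z_1 := f^{-1}(q_1), \qquad \partial y_2 = z_2 := y_1 \cap f^{-1}(q_2).$$
By definition, $L_2(f)$ is the intersection number of $y_2$ with $f^{-1}(q_3)$.

The fillings do not matter. Two choices of $y_2$ differ by a boundary, which has intersection number zero with $f^{-1}(q_3)$. Two choices of $y_1$ differ by a boundary $\partial B$. We can compensate by adding $\pm B \cap f^{-1}(q_2)$ to $y_2$, and this chain misses $f^{-1}(q_3)$.

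Now write $S^n$ in polar coordinates $(u,t) \in M \times I$, where $M$ is an $(n-1)$-sphere and $I$ is a closed interval whose ends give the two poles. For $r = 1,2,3$, let $\Delta_r = \{t_1 \le \dots \le t_r\} \subset I^r$, and define
$$G_r: M \times \Delta_r \to S^{k_1} \times \dots \times S^{k_r}, \qquad G_r(u,t_1,\dots,t_r) = \bigl(f_1(u,t_1), \dots, f_r(u,t_r)\bigr).$$
We write $G = G_3$. Its domain and range both have dimension $n+2$.

Call a point of $S^{k_a}$ \emph{exceptional} if it is $*$ or the value of $f_a$ at a pole. On the boundary of $M \times \Delta_r$, either some $t_a$ is an end of $I$ or some $t_a = t_{a+1}$. In both cases some coordinate of $G_r$ is exceptional. So $G$ sends the boundary into a finite union of closed submanifolds of codimension at least 2, and it has a well-defined degree.

\begin{prop} \label{degree}
We have $L_2(f) = \pm \deg G$, with a sign depending only on the dimensions. In particular,
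\begin{equation} \label{integral}
|L_2(f)| \le C(n) \int_{M \times \Delta_3} |\Jac G|.
\end{equation}
\end{prop}

\begin{proof}
We fill each cycle by sliding it along the meridians to the upper pole. By Sard's theorem, for generic $q_a$ the point $(q_1, \dots, q_r)$ is a regular value of $G_r$ for each $r$, and no $q_a$ is exceptional. So $Z_r = G_r^{-1}(q_1,\dots,q_r)$ is a closed oriented manifold in the interior of $M \times \Delta_r$. Mapping it to $S^n$ by $(u,t_r)$ gives a cycle $z_r$, and $z_1 = f^{-1}(q_1)$. For $r=1,2$, let
$$Y_r = \{(u,t_1,\dots,t_{r+1}) \in M \times \Delta_{r+1} : (u,t_1,\dots,t_r) \in Z_r\}.$$
Mapping $Y_r$ to $S^n$ by $(u,t_{r+1})$ gives a chain $y_r$. The boundary of $Y_r$ consists of two copies of $Z_r$. One of them gives $z_r$. The other has positive dimension and is sent to the pole, so it contributes nothing. Thus $\partial y_r = \pm z_r$.

The tangent space of $Y_r$ is the kernel of the first $r$ components of $dG_{r+1}$. Hence $q_{r+1}$ is a regular value of $f_{r+1}(u,t_{r+1})$ on $Y_r$, and its preimage is $Z_{r+1}$. In other words, $y_r$ meets $f^{-1}(q_{r+1})$ transversally in $\pm z_{r+1}$. All these signs come from reordering factors, so they depend only on the dimensions. Therefore $L_2(f)$ is, up to such a sign, the signed number of points in $Z_3$, which is $\deg G$. Pulling back the volume form of the range gives \eqref{integral}.
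\end{proof}

It follows that $L_2$ does not depend on the points $q_a$. It also follows that $L_2$ is a homotopy invariant, since during a smooth homotopy the exceptional points move along curves, which miss a generic $q_a$. So $L_2$ is defined for all continuous maps. Finally, if $\Phi$ is a map between $n$-spheres, then
\begin{equation} \label{pullback}
L_2(f \circ \Phi) = \deg(\Phi) \, L_2(f),
\end{equation}
as one sees by putting $\Phi$ in general position and pulling back $y_1$ and $y_2$.

\section{A sweepout of an ellipse}

From now on $M$ is the equator $\{u \in \mathbb{R}^n : \sum_{i=1}^n (u_i/E_i)^2 = 1\}$ with its induced metric, and $I = [-n-1, n+1]$. We write $\lesssim$ and $\sim$ for inequality and equality up to a factor $C(n)$. Note that
\begin{equation} \label{volumes}
\Vol(E) \sim E_1 \cdots E_n, \qquad \Vol(M) \sim E_2 \cdots E_n.
\end{equation}
For the upper bounds, view each ellipse as a linear image of the unit sphere. For the lower bounds, project it along its shortest axis.

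Fix smooth functions $\chi: \mathbb{R} \to [0,1]$ and $\sigma: \mathbb{R} \to [-1,1]$ with $|\chi'|, |\sigma'| \le 2$, as follows. The function $\chi$ equals 1 on $(-\infty,0]$ and 0 on $[2/3, \infty)$. The value $\sigma(t)$ has the same sign as $t$, and $|\sigma(t)| = 1$ for $|t| \ge 1$. Define $\psi: M \times I \to \mathbb{R}^{n+1}$ by
$$\psi(u,t) = \bigl(\sigma(t) E_0, \ \chi(|t|-1) u_1, \ \dots, \ \chi(|t|-n) u_n \bigr).$$
We say that the time $t$ is at \emph{stage} $j$ if $j < |t| < j+1$. At stage 0 we have $\psi(u,t) = (\sigma(t) E_0, u)$. At stage $j \ge 1$ we have
\begin{equation} \label{stage}
\psi(u,t) = \bigl(\pm E_0, \ 0, \dots, 0, \ \chi(|t|-j) u_j, \ u_{j+1}, \dots, u_n \bigr).
\end{equation}
These formulas show that $\psi$ always lies on or outside of $E$. In that region the nearest-point projection $\rho$ onto $E$ is smooth and 1-Lipschitz, because $E$ bounds a smooth convex body. Our sweepout is
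$$\phi = \rho \circ \psi: M \times I \to E.$$

The map $\phi$ is constant near each end of $M \times I$, so it is a smooth map $S^n \to E$. We have $\phi(u,0) = (0,u)$. Since $\rho$ preserves the sign of $x_0$, the halves $t \le 0$ and $t \ge 0$ go to the hemispheres $x_0 \le 0$ and $x_0 \ge 0$. Each hemisphere is a disk, so $\phi$ is homotopic to a homeomorphism, and $\deg \phi = \pm 1$.

We need two facts about the map
$$\Gamma: M \times \Delta_3 \to E \times E \times E, \qquad \Gamma_a(u,t_1,t_2,t_3) = \phi(u,t_a).$$

\begin{lemma} \label{sweep}
Consider a point of $M \times \Delta_3$ where $t_1,t_2,t_3$ are at stages $j_1,j_2,j_3$.
\begin{enumerate}
\item At this point, $|\Lambda^{n+2} d\Gamma| \lesssim E_{j_1} E_{j_2} E_{j_3}$.
\item If $A$ is a set of $s$ indices and $j = \min_{a \in A} j_a$, then the derivative of $(\Gamma_a)_{a \in A}$ has rank at most $s + n - j$.
\end{enumerate}
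\end{lemma}

\begin{proof}
The map $u \mapsto \psi(u,t)$ is 1-Lipschitz, and $|\partial_t \psi| \le 2E_j$ at stage $j$. So $d\Gamma$ stretches vectors tangent to $M$ by at most $\sqrt{3}$, and $|\partial_{t_a} \Gamma| \le 2 E_{j_a}$. This proves (1).

If $j \ge 1$, then by \eqref{stage} the map $(\Gamma_a)_{a \in A}$ is locally a smooth function of the $s$ numbers $\chi(|t_a| - j_a) u_{j_a}$, $a \in A$, and the $n-j$ numbers $u_{j+1}, \dots, u_n$. If $j=0$, it is a function of $s$ times and of $u_1, \dots, u_n$. This proves (2).
\end{proof}

\section{Dilations and triples of points}

We now combine the degree formula with the sweepout.

\begin{theoremone} Every map $F: E \to X$ with $\Dil_{k_1}(F) \le L^{k_1}$ satisfies
$$|L_2(F)| \le C(n) E_{n-k_1+1} E_{k_3} \Vol(E) L^{n+2}.$$
\end{theoremone}

\begin{proof}
Assume first that $F$ is smooth. Let $f = F \circ \phi$, so that $|L_2(f)| = |L_2(F)|$. The map $G$ associated to $f$ is $(F_1 \times F_2 \times F_3) \circ \Gamma$.

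Consider a point where no $t_a$ is an integer and $\Jac G \ne 0$. Let $i_1 \ge i_2 \ge i_3$ be the stages of the three times, listed in decreasing order. For $s=1,2,3$, let $A$ consist of $s$ indices with the highest stages. Since $dG$ is onto, the derivative of $(F_a \circ \Gamma_a)_{a \in A}$ has rank $\sum_{a \in A} k_a$. By Lemma \ref{sweep}(2),
\begin{equation} \label{count}
k_1 + \dots + k_s \le \sum_{a \in A} k_a \le s + n - i_s.
\end{equation}
Since $k_1+k_2+k_3 = n+2$, these three inequalities say that
$$i_1 \le n-k_1+1, \qquad i_2 \le k_3, \qquad i_3 \le 1.$$

The geometric mean of the $k$ largest singular values of a linear map does not increase with $k$. Hence $|\Lambda^{k_a} dF_a| \le L^{k_a}$ for each $a$. So $F_1 \times F_2 \times F_3$ pulls the volume form of its range back to a form of norm at most $L^{n+2}$. By Lemma \ref{sweep}(1), we get
\begin{equation} \label{jacobian}
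|\Jac G| \lesssim E_{n-k_1+1} E_{k_3} E_1 L^{n+2} \quad \text{almost everywhere.}
\end{equation}
We insert this in \eqref{integral}. Since $E_1 \Vol(M \times \Delta_3) \sim \Vol(E)$ by \eqref{volumes}, the theorem follows for smooth $F$.

Now suppose that $F$ is only Lipschitz. We modify it twice, each time keeping its homotopy class and at most doubling $L$. First we collapse a small cap around $*$ in each sphere by a smooth 2-Lipschitz map. Second, let $SO(n+1)$ act on $E$ through the linear identification of $E$ with the unit sphere. The action is transitive. So by the theorems of Rademacher and Fubini, almost every $g$ has the property that, for almost every $(u,t)$, the maps $F_a$ are differentiable at $g\phi(u,t)$ and obey the dilation bound there. We replace $F$ by $F \circ g$ for such a $g$ near the identity. The proof of \eqref{jacobian} was pointwise, and it now applies unchanged.

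Inequality \eqref{integral} also persists. Indeed, mollifying $f = F \circ \phi$ on $M \times I$ as in Section 1 gives smooth maps homotopic to $f$, whose derivatives are uniformly bounded and converge to those of $f$ almost everywhere. The corresponding Jacobians converge boundedly almost everywhere on $M \times \Delta_3$, and we pass to the limit.
\end{proof}

Remark: The number three played no special role. Take $r \ge 2$ spheres, with $2 \le k_1 \le \dots \le k_r$ and $k_1 + \dots + k_r = n+r-1$, and define $L_{r-1}(F)$ by filling and intersecting $r-1$ times. The proof of Proposition \ref{degree} gives $L_{r-1} = \pm \deg G_r$, and \eqref{count} reads $i_s \le m_s := n+s-(k_1+\dots+k_s)$. Since $m_r = 1$, a map with $\Dil_{k_1}(F) \le L^{k_1}$ has
$$|L_{r-1}(F)| \le C(n) E_{m_1} \cdots E_{m_{r-1}} \Vol(E) L^{n+r-1}.$$
The case $r=2$ is the estimate for the linking invariant in \cite{G1}.

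\section{Maps which attain the bound}

This section shows that Theorem 1 is sharp, even among Lipschitz maps.

\begin{theoremtwo} (Guth, \cite{G2}) For every $L > C(n)/E_1$, there is an $L$-Lipschitz map $F: E \to X$ with
$$L_2(F) \ge c(n) E_{n-k_1+1} E_{k_3} \Vol(E) L^{n+2}.$$
\end{theoremtwo}

\begin{proof}
Put $l = k_3$, $m = n-k_1+1$ and $v_i = x_i/E_i$. Define $w_a: E \to \mathbb{R}^{k_a}$ by
\begin{align*}
w_1 &= (v_m, \dots, v_n), \\
w_2 &= (v_l, \dots, v_{m-1}, \, |w_1| - 1/2), \\
w_3 &= (v_1, \dots, v_{l-1}, \, |w_2| - 1/4).
\end{align*}
Let $U_1 = \{|w_1| \le 0.1\}$, $U_2 = \{|w_2| \le 0.1\}$ and $U_3 = \{|w_3| \le 0.1, \ v_0 \ge 0\}$. On $U_2$ we have $|w_1| \ge 0.4$. On $U_3$ we have $0.15 \le |w_2| \le 0.35$ and $0.15 \le |w_1| \le 0.85$, and so $v_0^2 \ge 1 - 0.1^2 - 0.35^2 - 0.85^2 > 0$. Therefore the sets $U_a$ are disjoint, and $|w_a| = 0.1$ on $\partial U_a$. Let $B_a$ be the ball of radius $0.1$ in $\mathbb{R}^{k_a}$. We get a map $H: E \to \bigvee_a B_a/\partial B_a$ by using $w_a$ on $U_a$ and the basepoint elsewhere.

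To compute $L_2(H)$, take $q_a$ to be the center of $B_a$. The fiber $z_1 = \{w_1 = 0\}$ bounds the hemisphere $y_1 = \{v_m \ge 0, \ v_i = 0 \text{ for } i > m\}$. Then $z_2$ is the boundary of the hemisphere
$$y_2 = y_1 \cap \{v_m = 1/2, \ v_l \ge 0, \ v_i = 0 \text{ for } l < i < m\}.$$
On $y_2$ we have $w_3 = (v_1, \dots, v_{l-1}, v_l - 1/4)$. It has exactly one zero with $v_0 \ge 0$, and this zero is transverse. So $L_2(H) = \pm 1$.

Multiply the coordinates of $w_1$ by $E_m, \dots, E_n$, those of $w_2$ by $E_l, \dots, E_m$, and those of $w_3$ by $E_1, \dots, E_l$. The resulting maps are 1-Lipschitz, because $E_m|w_1|$ is a 1-Lipschitz function of $(x_m, \dots, x_n)$ and $E_l |w_2|$ is a 1-Lipschitz function of $(x_l, \dots, x_n)$. The ball $B_a$ becomes a solid ellipsoid $K_a$ with all semi-axes at least $E_1/10$. Since $L > C(n)/E_1$, it contains $D_a \gtrsim L^{k_a} \Vol(K_a)$ disjoint balls of radius $\pi/L$. Wrap each ball once around $S^{k_a}$ by the rescaled exponential map at the antipode of $*$, and send the rest of $K_a$ to $*$. This is an $L$-Lipschitz map $K_a/\partial K_a \to S^{k_a}$ of degree $D_a$.

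Composing $H$ with these three maps gives an $L$-Lipschitz map $F: E \to X$. The composition multiplies the degree in Proposition \ref{degree} by $D_1D_2D_3$. After reflecting one sphere if necessary,
$$L_2(F) = D_1D_2D_3 \gtrsim (E_m \cdots E_n)(E_l \cdots E_m)(E_1 \cdots E_l) L^{n+2}.$$
By \eqref{volumes}, the right-hand side is $\sim E_m E_l \Vol(E) L^{n+2}$.
\end{proof}

\section{Application to maps between ellipses}

As in \cite{G2}, the matching bounds allow us to compare two ellipses.

\begin{theoremthree} (Guth, \cite{G2}) Let $E'$ be a second $n$-dimensional ellipse, with axes $E_0' \le \dots \le E_n'$, and put $Q_i = E_i'/E_i$. If $\Phi: E \to E'$ has degree $D$ and $k \le k_1$, then
$$\Dil_k(\Phi) \ge c(n) \bigl[ \, |D| \, Q_{n-k_1+1} Q_{k_3} Q_1 \cdots Q_n \bigr]^{\frac{k}{n+2}}.$$
\end{theoremthree}

\begin{proof}
Let $F: E' \to X$ be the map from Theorem 2 for some large $L$, and put $\lambda = \Dil_k(\Phi)^{1/k}$. Then $\Dil_{k_1}(F \circ \Phi) \le (\lambda L)^{k_1}$. By \eqref{pullback} and Theorem 1,
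$$|D| \, E'_{n-k_1+1} E'_{k_3} \Vol(E') L^{n+2} \lesssim |L_2(F \circ \Phi)| \lesssim E_{n-k_1+1} E_{k_3} \Vol(E) (\lambda L)^{n+2}.$$
Now cancel $L^{n+2}$ and use \eqref{volumes}.
\end{proof}

\end{document}
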